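\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cut}[1]{\lVert #1\rVert_{\Box}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\title{Weakly norming graphs with a cycle are step forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ on the vertices $v_1,\ldots,v_n$ and a bounded symmetric
function $h$ on $[0,1]^2$, put
\[
  t_G(h) \;=\; \int_{[0,1]^n} \prod_{v_iv_j\in E(G)} h(x_i,x_j)\,dx_1\cdots dx_n\,.
\]
We show that if $t_G(|h|)^{1/|E(G)|}$ is a norm and $G$ contains a cycle,
then $t_G$ is uniformly convex on graphons with respect to the cut norm.
From this we obtain a characterization of all graphs with the step forcing
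property of Kr\'al', Martins, Pach and Wrochna, and solve a problem of
Dole\v{z}al, Greb\'{\i}k, Hladk\'y, Rocha and Rozho\v{n}.
\end{abstract}

\vspace{0.4cm}

\noindent
Write $\cH$ for the space of bounded symmetric measurable functions on
$[0,1]^2$, taken up to equality almost everywhere, and $\cH_+$ for its
nonnegative members. A \emph{graphon} is a member of $\cH$ with values in
$[0,1]$. If $G$ is a simple graph on $v_1,\ldots,v_n$ with $k\geq1$ edges,
its \emph{homomorphism density} in $h\in\cH$ is
\[
  t_G(h) \;=\; \int_{[0,1]^n} \prod_{v_iv_j\in E(G)} h(x_i,x_j)\,dx_1\cdots dx_n\,.
\]
One calls $G$ \emph{norming} when $|t_G(h)|^{1/k}$ is a norm on $\cH$, and
\emph{weakly norming} when $t_G(|h|)^{1/k}$ is one. The \emph{cut norm} of
$u\in\cH$ is $\cut{u}=\sup_{X,Y}|\int_{X\times Y}u|$, where $X$ and $Y$ range
over measurable subsets of $[0,1]$.

The study of these norms goes back to Hatami \cite{Hatami} and Lov\'asz
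\cite[Chapter~14]{Lovasz}. Conlon and Lee \cite{ConlonLee} built many examples
from finite reflection groups, and Sidorenko \cite{Sidorenko} showed that
edge-transitivity is a necessary condition. Much of the interest comes from
extremal problems. Every weakly norming graph satisfies Sidorenko's inequality
$t_G(h)\geq(\int h)^k$ on $\cH_+$, which we now know to fail for some bipartite
graphs \cite{OpenAI}.

For norming graphs, the near-equality cases of such inequalities are controlled
by Hatami's theorem that the norm is uniformly convex \cite{Hatami}. No such
tool has been available for weakly norming graphs. Garbe, Hladk\'y and Lee
\cite{GHL} proved that $t_G(|h|)^{1/k}$ is never uniformly convex. Lee and
Sch\"ulke \cite{LeeSchulke} proved that $G$ is weakly norming exactly when
$t_G$ is convex on $\cH_+$. (Their result is quoted in \cite{Sidorenko} with
strict convexity, but they obtain strictness for norming graphs, and it fails
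for stars.) Our main result is that uniform convexity does hold once distances
are measured in the cut norm. Put
\[
  \Delta_G(f,h) \;=\; \frac{t_G(f)+t_G(h)}{2}-t_G\Big(\frac{f+h}{2}\Big),
  \qquad
  \delta_k(\varepsilon) \;=\; 2^{-k(8/\varepsilon)^k}.
\]

\begin{theorem}\label{th:convex}
Let $G$ be a weakly norming graph that has $k$ edges and contains a cycle.
If $f,h$ are graphons and $\cut{f-h}\geq\varepsilon>0$, then
$\Delta_G(f,h)\geq\delta_k(\varepsilon)$.
Moreover, the norm $t_G(|h|)^{1/k}$ is strictly convex on $\cH$.
\end{theorem}

In the other direction, the counting lemma \cite[Chapter~10]{Lovasz} gives
$\Delta_G(f,h)\leq k\cut{f-h}$. So the density of any one such graph determines
which pairs of graphons are close in the cut norm. The theorem applies, for
example, to all hypercubes of dimension at least $2$, and to $K_{t,t}$ minus a
perfect matching, which is not norming for $t\geq4$ \cite{LeeSchulke}.

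Given a partition $\cP$ of $[0,1]$ into finitely many \emph{cells} of positive
measure, let $h_\cP$ be obtained by averaging $h$ over each product of two
cells. Following Kr\'al', Martins, Pach and Wrochna \cite{KMPW}, we say that
$G$ is \emph{step Sidorenko} if $t_G(h)\geq t_G(h_\cP)$ for all graphons $h$ and
all $\cP$. We say that $G$ is \emph{step forcing} if, in addition, equality
holds only for $h=h_\cP$. With a single cell, these become Sidorenko's
inequality and the forcing property from the theory of quasirandom graphs.
The question of which graphs are step forcing was raised in
\cite[Section~5]{KMPW}. Dole\v{z}al, Greb\'{\i}k, Hladk\'y, Rocha and
Rozho\v{n} \cite[Problem~3.22]{DGHRR} asked for which graphs $t_G$ is
``cut distance compatible'' or ``cut distance identifying''. These are the
versions of the two properties for weak$^*$ limits, and the first is equivalent
to being step Sidorenko. They settled the first question for connected graphs.
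For the second, they used Hatami's uniform convexity to show that norming
graphs are step forcing. We answer both questions for all graphs.

\begin{theorem}\label{th:step}
A graph $G$ with $k\geq1$ edges is step Sidorenko if and only if each of its
non-singleton components is weakly norming. Furthermore, the following are
equivalent.
\begin{enumerate}
\item[\rm(i)] Each non-singleton component of $G$ is weakly norming, and $G$
contains a cycle.
\item[\rm(ii)] $G$ is step forcing.
\item[\rm(iii)] For every graphon $h$ and every $\cP$, if
$\cut{h-h_\cP}\geq\varepsilon>0$, then
$t_G(h)-t_G(h_\cP)\geq\delta_k(\varepsilon)^2$.
\item[\rm(iv)] Whenever graphons $h_N$ converge to $h$ in the weak$^*$
topology, we have $\liminf t_G(h_N)\geq t_G(h)$, and $t_G(h_N)\to t_G(h)$
holds only if $\cut{h_N-h}\to0$.
\end{enumerate}
\end{theorem}

Condition (iv) makes $t_G$ cut distance identifying in the sense of
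\cite{DGHRR}, and that property in turn implies (ii). The bound in (iii) does
not depend on the number of cells. Thus $\cP$ is a weakly regular partition for
$h$ precisely when $t_G(h_\cP)$ is close to $t_G(h)$. When $h_\cP$ is fixed, we
can find the exact order of the gap.

\begin{theorem}\label{th:sharp}
Let $G$ be a weakly norming graph of finite girth $g$, and let $b$ be a graphon
with $b=b_\cP$. There is $c=c(G,b,\cP)>0$ such that every graphon $h$ with
$h_\cP=b$ satisfies
\[
  t_G(h)-t_G(b) \;\geq\; c\,\cut{h-b}^{\,g}\,.
\]
If $b$ takes a value in $(0,1)$, the exponent $g$ cannot be lowered.
\end{theorem}

We do not prove the conjectures of Conlon and Lee \cite[Section~6]{ConlonLee}
on the structure of weakly norming graphs, and we use no structural
information about them. We also do not know whether $\delta_k(\varepsilon)$
can be replaced by a power of $\varepsilon$.

Our proofs rely on three known results. For the first, number the edges of $G$,
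and let $t_G(h_1,\ldots,h_k)$ be the integral defining $t_G$ with $h_l$ placed
on the $l$th edge.

\begin{theorem}[\cite{Hatami}; see {\cite[Theorem~14.1]{Lovasz}}]\label{th:holder}
If $G$ is weakly norming and $h_1,\ldots,h_k\in\cH_+$, then
$t_G(h_1,\ldots,h_k)^k\leq t_G(h_1)\cdots t_G(h_k)$.
\end{theorem}

\begin{theorem}[{\cite[Section~3]{DGHRR}}]\label{th:connected}
A connected graph with at least one edge is step Sidorenko if and only if it is
weakly norming.
\end{theorem}

\begin{theorem}[{see \cite[Chapter~5]{Lovasz}}]\label{th:iso}
Two graphs without isolated vertices that have the same density in every
$h\in\cH_+$ are isomorphic.
\end{theorem}

We may freely replace $[0,1]$ by any other atomless standard probability space,
since all such spaces are isomorphic. Theorem~\ref{th:holder} will be used in
two forms:
\begin{equation}\label{eq:holder}
  t_G(h_1,\ldots,h_k)\;\leq\;\frac1k\sum_{l=1}^k t_G(h_l)\,,
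  \qquad\qquad
  \Big(\int h\Big)^k\;\leq\; t_G(h)\,.
\end{equation}
The first follows from the AM--GM inequality, and the second by taking $h_1=h$
and $h_2=\cdots=h_k=1$.

As in \cite{Sidorenko}, we apply Theorem~\ref{th:holder} to small
perturbations. Here they are placed along a shortest cycle, and we use the
standard device of attaching random signs to the vertices to cancel unwanted
terms.

For the next two lemmas, let $G$ be a weakly norming graph with $k$ edges and
finite girth $g$. Fix a cycle $C$ of length $g$ and an edge $e=v_1v_2$ of $C$.
For a graphon $m$, define
\[
  \varphi(x_1,x_2)=\int\prod_{v_iv_j\in E(G)\setminus\{e\}}m(x_i,x_j)\,dx_3\cdots dx_n\,,
  \qquad
  \Phi_m(x,y)=\frac{\varphi(x,y)+\varphi(y,x)}{2}\,.
\]
Then $\Phi_m$ is a graphon, and $\int w\varphi=\int w\Phi_m$ for all $w\in\cH$.

\begin{lemma}\label{lem:cycle}
Let $f,h$ be graphons, and put $m=(f+h)/2$ and $u=(f-h)/2$. For all measurable
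$p,q:[0,1]\to[-1,1]$,
\[
  \Big|\iint u(x,y)\,\Phi_m(x,y)\,p(x)q(y)\,dx\,dy\Big|
  \;\leq\; 2^{k+2}\,\Delta_G(f,h)^{1/g}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Write $\Delta=\Delta_G(f,h)$. As $t_G$ is convex on $\cH_+$, we have
$0\leq\Delta\leq1$. For a measurable $a:[0,1]\to[-1,1]$, put
\[
  I(a)\;=\;\iint u(x,y)\,\Phi_m(x,y)\,a(x)a(y)\,dx\,dy\,.
\]
Consider the space of triples $(x,r,s)\in[0,1]\times\{-1,1\}^2$, where $x$ is
uniform and, given $x$, the pair $(r,s)$ has probability $(1+a(x)rs)/4$.
Each of $r$ and $s$ separately is a uniform sign independent of $x$, whereas
$\mathbb{E}[rs\mid x]=a(x)$. For $0<\theta\leq1$, define two nonnegative
symmetric functions of the points $(x,r,s)$ and $(x',r',s')$:
\[
  F\;=\;m(x,x')+rr'\,u(x,x')\,,
  \qquad
  Q\;=\;m(x,x')+\theta ss'\,m(x,x')\,.
\]

To bound $t_G(F)$, condition on the signs $r$ at all vertices of $G$. Each edge
then carries $f$ or $h$, according to whether the signs at its ends agree, and
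each case has probability $1/2$. So \eqref{eq:holder} gives
\begin{equation}\label{eq:F}
  t_G(F)\;\leq\;\frac{t_G(f)+t_G(h)}{2}\;=\;t_G(m)+\Delta\,.
\end{equation}
Next, $t_G(Q)=t_G(m)\sum_S\theta^{|S|}$, where $S$ runs over the sets of edges
in which every vertex has even degree. A nonempty such set contains a cycle,
so it has at least $g$ edges. Since $t_G(m)\leq1$,
\begin{equation}\label{eq:Q}
  t_G(Q)\;\leq\;t_G(m)+2^k\theta^g.
\end{equation}

Now place $F$ on $e$, place $Q$ on the other $g-1$ edges of $C$, and place $m$
on the remaining edges of $G$. Expand the resulting integral $T$ according to
the set $S\subseteq E(C)$ of edges on which the second summand of $F$ or $Q$ is
chosen. The empty set contributes $t_G(m)$. If $S$ is a nonempty proper subset
of $E(C)$, some vertex meets exactly one edge of $S$. That vertex supplies a
single sign, whose conditional mean is zero, so the term vanishes. If $S=E(C)$,
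then $v_1$ and $v_2$ each supply a factor $rs$, and the other vertices of $C$
supply $s^2=1$. Hence
\[
  T\;=\;t_G(m)+\theta^{g-1}I(a)\,.
\]
On the other hand, \eqref{eq:holder}, \eqref{eq:F} and \eqref{eq:Q} give
\[
  T\;\leq\;\frac{t_G(F)+(g-1)\,t_G(Q)+(k-g)\,t_G(m)}{k}
  \;\leq\;t_G(m)+\Delta+2^k\theta^g.
\]
Thus $I(a)\leq\Delta\theta^{1-g}+2^k\theta$. Take $\theta=\Delta^{1/g}$, or let
$\theta\to0$ if $\Delta=0$. This yields $I(a)\leq(2^k+1)\Delta^{1/g}$.
Exchanging $f$ and $h$ changes the sign of $u$ and preserves $m$ and $\Delta$,
so the same bound holds for $|I(a)|$. Finally, since $u\Phi_m$ is symmetric,
the integral in the statement equals
$I\big(\frac{p+q}{2}\big)-I\big(\frac{p-q}{2}\big)$.
\end{proof}

To get rid of the weight $\Phi_m$, we need to know that it is rarely small
where $m$ has mass.

\begin{lemma}\label{lem:weight}
If $m$ is a graphon and $w\in\cH$ satisfies $0\leq w\leq m$, then
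$(\int w)^k\leq\int w\,\Phi_m$.
\end{lemma}

\begin{proof}[\bf Proof]
By \eqref{eq:holder}, $(\int w)^k\leq t_G(w)$. Replacing $w$ by $m$ on every
edge except $e$ can only increase this integral, and turns it into
$\int w\,\Phi_m$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:convex}]
Keep the notation of Lemma~\ref{lem:cycle} and its proof, and write
$\Phi=\Phi_m$. No edge other than $e$ contains both $v_1$ and $v_2$. Therefore,
once $x_3,\ldots,x_n$ are fixed, the integrand defining $\varphi$ has the form
$p(x_1)q(x_2)$ with $0\leq p,q\leq1$. So $\Phi(x,y)$ is an average of functions
$p(x)q(y)$ with $0\leq p,q\leq 1$, and so is every power of $\Phi$. Writing
$\Phi^j=\Phi\cdot\Phi^{j-1}$, we obtain from Lemma~\ref{lem:cycle} that
\[
  \Big|\int_{X\times Y}u\,\Phi^j\Big|\;\leq\;2^{k+2}\Delta^{1/g}
\]
for all $j\geq1$ and all measurable $X,Y$.

Let $N$ be a positive integer. The absolute values of the coefficients of the
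polynomial $1-(1-z)^N$ sum to less than $2^N$, and its constant term is zero.
Since $|u|\leq m$, it follows that
\[
  \Big|\int_{X\times Y}u\Big|
  \;\leq\;2^{N+k+2}\Delta^{1/g}+\int m\,(1-\Phi)^N.
\]
We have $z(1-z)^N\leq1/N$ on $[0,1]$. So Lemma~\ref{lem:weight} with
$w=m(1-\Phi)^N$ shows that the last integral is at most $N^{-1/k}$. Thus
\[
  \frac{\varepsilon}{2}\;\leq\;\cut{u}\;\leq\;2^{N+k+2}\Delta^{1/g}+N^{-1/k}.
\]
Put $M=(4/\varepsilon)^k$ and $N=\lceil M\rceil$. Then
$\Delta^{1/g}\geq\varepsilon\,2^{-N-k-4}$. As $\varepsilon\leq1$ and $k\geq3$,
both $k+5$ and $\log_2(1/\varepsilon)$ are at most $M$. Hence
\[
  N+k+4+\log_2(1/\varepsilon)\;\leq\;3M\;\leq\;(8/\varepsilon)^k.
\]
Since $g\leq k$, we conclude that $\Delta\geq\delta_k(\varepsilon)$.

For strict convexity, suppose that $f,h\in\cH$ and that $f$, $h$ and $(f+h)/2$
have the same norm. After scaling, $|f|$ and $|h|$ are graphons, and
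\[
  t_G\Big(\frac{|f+h|}{2}\Big)\;\leq\;t_G\Big(\frac{|f|+|h|}{2}\Big)
  \;\leq\;\frac{t_G(|f|)+t_G(|h|)}{2}\;=\;t_G\Big(\frac{|f+h|}{2}\Big).
\]
So $\Delta_G(|f|,|h|)=0$, and the first part gives $|f|=|h|$. The function
$w=|f|-|f+h|/2$ is nonnegative. Expanding the product, we get
$t_G(|f|)\geq t_G(|f+h|/2)+t_G(w)$. Hence $t_G(w)=0$, so $w=0$. Together with
$|f|=|h|$, this gives $f=h$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:step}]
Isolated vertices do not affect $t_G$, so assume that there are none. The
density of $G$ is the product of the densities of its components. If they are
all weakly norming, then $G$ is step Sidorenko by Theorem~\ref{th:connected}.

For the converse, let $G_1,\ldots,G_r$ represent the isomorphism types of the
components, where $G_i$ has $n_i$ vertices and $k_i$ edges, and abbreviate
$t_{G_i}$ to $t_i$. Suppose that $G_1$ is not weakly norming. By
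Theorem~\ref{th:connected}, there are a graphon $f$ and a partition $\cP$ with
$t_1(f)<t_1(f_\cP)$. If $r=1$, we are done. Otherwise we embed $f$ in a function
in which its effect on the other components is negligible. (A separation of
components also underlies the factorization theorem of \cite{GHL}.) We use
tensor products, which satisfy $t_i(w\otimes w')=t_i(w)\,t_i(w')$.

Fix $j\geq2$. The ratio $t_j(w)^{1/k_j}/t_1(w)^{1/k_1}$ is not constant on
strictly positive step functions $w$. Indeed, otherwise it would equal $1$, and
by continuity $t_j^{k_1}=t_1^{k_j}$ on $\cH_+$. By Theorem~\ref{th:iso},
$k_1$ disjoint copies of $G_j$ would be isomorphic to $k_j$ disjoint copies of
$G_1$, which is false. Choose positive step functions $a_j,b_j$ such that the
ratio is larger at $b_j$ than at $a_j$. After multiplying $b_j$ by a suitable
constant, we have $t_1(b_j)<t_1(a_j)$ and $t_j(b_j)>t_j(a_j)$. Let
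$w_1=a_2\otimes\cdots\otimes a_r$, and let $w_j$ be the same product with $a_j$
replaced by $b_j$. Then
\begin{equation}\label{eq:separate}
  t_1(w_j)<t_1(w_1)\quad\text{and}\quad t_j(w_j)>t_j(w_1)
  \qquad\text{for } j=2,\ldots,r.
\end{equation}

Let $h_N$ be block diagonal, with $r$ blocks of measure $1/r$ carrying
$f\otimes w_1^{\otimes N}$, $w_2^{\otimes N},\ldots,w_r^{\otimes N}$. Define
$h_N'$ in the same way with $f_\cP$ in place of $f$. Since the $w_j$ are step
functions, $h_N'$ is the average of $h_N$ over a finite partition. As $G_i$ is
connected,
\[
  t_i(h_N)\;=\;r^{-n_i}\Big(t_i(f)\,t_i(w_1)^N+\sum_{j=2}^r t_i(w_j)^N\Big),
\]
and likewise for $h'_N$. By \eqref{eq:separate}, as $N\to\infty$ the ratio
$t_i(h_N)/t_i(h_N')$ tends to $t_1(f)/t_1(f_\cP)<1$ for $i=1$, and to $1$ for
$i\geq2$. Hence $t_G(h_N)<t_G(h_N')$ for large $N$. Scaling $h_N$ to a graphon
shows that $G$ is not step Sidorenko. This proves the first statement.

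\smallskip
(i)$\Rightarrow$(iii). Let $K$ be a component containing a cycle, and let $L$
be the rest of $G$ (with $t_L=1$ if $L$ is empty). The graphon $m=(h+h_\cP)/2$
satisfies $m_\cP=h_\cP$, so $t_K(m)\geq t_K(h_\cP)$. By
Theorem~\ref{th:convex},
\[
  t_K(h)-t_K(h_\cP)\;\geq\;2\Delta_K(h,h_\cP)\;\geq\;\delta_k(\varepsilon).
\]
The functions $h$ and $h_\cP$ are nonnegative and have equal integrals, so
$\int h\geq\cut{h-h_\cP}\geq\varepsilon$. Applying \eqref{eq:holder} to the
components of $L$, we get
$t_L(h)\geq t_L(h_\cP)\geq\varepsilon^k\geq\delta_k(\varepsilon)$. Therefore
\[
  t_G(h)-t_G(h_\cP)\;\geq\;\big(t_K(h)-t_K(h_\cP)\big)\,t_L(h_\cP)
  \;\geq\;\delta_k(\varepsilon)^2.
\]

(iii)$\Rightarrow$(ii). This holds because $h\neq h_\cP$ implies
$\cut{h-h_\cP}>0$.

\smallskip
(ii)$\Rightarrow$(i). The components are weakly norming by the first statement.
If $G$ is a forest, take $h(x,y)=(1+a(x)a(y))/2$, where $a$ has values $\pm1$
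and mean zero. Integrating out leaves one at a time gives $t_G(h)=2^{-k}$.
This equals $t_G(h_\cP)$ for the partition with one cell, although
$h\neq h_\cP$.

\smallskip
(i)$\Rightarrow$(iv). On the set of graphons, each $t_i$ is convex and
continuous in $L^1$. By Mazur's lemma, it is lower semicontinuous along
weak$^*$ convergent sequences. Hence so is $t_G$. Suppose now that
$t_G(h_N)\to t_G(h)$. If $h=0$, then $\cut{h_N-h}=\int h_N\to0$. If $h\neq0$,
then every $t_i(h)$ is positive, and lower semicontinuity forces
$t_i(h_N)\to t_i(h)$ for each $i$. Let $K$ be a component containing a cycle.
The midpoints $(h_N+h)/2$ also converge weak$^*$ to $h$, so
$\limsup\Delta_K(h_N,h)\leq0$. Theorem~\ref{th:convex} now gives
$\cut{h_N-h}\to0$.

\smallskip
(iv)$\Rightarrow$(ii). Given $h$ and $\cP$, identify each cell with $[0,1)$ by
a map that preserves normalized measure, and let $\sigma_N$ act on each cell as
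$x\mapsto Nx \bmod 1$. Put $h_N(x,y)=h(\sigma_N(x),\sigma_N(y))$. On each
product of two cells, $h_N$ is periodic in both variables with period $1/N$, so
$h_N\to h_\cP$ weak$^*$. The map $\sigma_N$ preserves the measure and the
cells. Hence $t_G(h_N)=t_G(h)$ and $\cut{h_N-h_\cP}\geq\cut{h-h_\cP}$. By (iv),
$t_G(h)\geq t_G(h_\cP)$, with equality only if $\cut{h-h_\cP}=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{th:sharp}]
If $b=0$, then $h=0$, so assume that $b\neq0$. Put $D=t_G(h)-t_G(b)$ and
\[
  P(z)\;=\;t_G\big(b+z(h-b)\big)-t_G(b)\,,
\]
a polynomial of degree at most $k$. For $0\leq z\leq1$, the graphon $b+z(h-b)$
has average $b$ over $\cP$. A weakly norming graph is step Sidorenko
\cite[Proposition~14.13]{Lovasz}, so $P(z)\geq0$ there. Convexity gives
$P(z)\leq D$ on the same interval. All norms on the space of polynomials of
degree at most $k$ are equivalent, so $|P(z)|\leq C_kD$ on $[-1,1]$ for some
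constant $C_k$.

Let $\eta$ be the least positive value of $b$, and put $m=b/2$ and
$u=\eta(h-b)/2$. Since $h$ vanishes wherever $b$ does, we have $|u|\leq m$.
Thus $m+u$ and $m-u$ are graphons, and
\[
  \Delta_G(m+u,\,m-u)\;=\;2^{-k}\,\frac{P(\eta)+P(-\eta)}{2}\;\leq\;C_kD\,.
\]
The function $\Phi_m$ is constant on each product of two cells. It is positive
wherever $b$ is, by Lemma~\ref{lem:weight} applied to the restriction of $m$ to
the set $\{\Phi_m=0\}$. Let $\lambda$ be its least positive value. Given $X$
and $Y$, apply Lemma~\ref{lem:cycle} to the indicators of $X\cap A$ and
$Y\cap B$ for each pair of cells $A,B$ on which $b>0$. Summing, we obtain
\[
  \frac{\eta}{2}\,\cut{h-b}\;=\;\cut{u}
  \;\leq\;|\cP|^2\,\lambda^{-1}\,2^{k+2}\,(C_kD)^{1/g}.
\]
As $\eta$ and $\lambda$ do not depend on $h$, this is the required inequality.

To see that $g$ is best possible, let $a$ take values $\pm1$ and have mean zero
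on every cell. For $0<\theta\leq1$, put
\[
  h(x,y)\;=\;b(x,y)+\theta\,a(x)a(y)\,b(x,y)\big(1-b(x,y)\big).
\]
Then $h$ is a graphon with $h_\cP=b$, and $\cut{h-b}$ is a positive constant
multiple of $\theta$. In the expansion of $t_G(h)$ in powers of $\theta$, only
sets of edges with all degrees even contribute. Hence
$t_G(h)-t_G(b)=O(\theta^g)$.
\end{proof}

\end{document}
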